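\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{An Elementary Proof of Short Time Existence for the Curve Diffusion Flow with a Contact Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Abels and Butz on local well-posedness of the curve diffusion flow with contact angle $\alpha\in(0,\pi)$ and initial height function in $W_2^s$, $s\in(\frac32,2]$. The nonlinear no-flux condition is removed by subtracting an explicit quadratic expression in the unknown. The remaining linear problem is self-adjoint and is solved by an eigenfunction expansion. Fractional Sobolev spaces in time and the theory of parabolic problems with inhomogeneous boundary data are not needed.
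\end{abstract}

\noindent{\bf AMS-Classification:} 53E40, 35K35, 35K59

\section{Introduction and Main Result}\label{intro}

Surface diffusion goes back to Mullins' theory of thermal grooving \cite{Mu}. For a family of plane curves $\Gamma_t$ with normal velocity $V$, curvature $\kappa$, and arc length $s$, it is the law
\begin{equation}\label{flow}
V=-\partial_s^2\kappa .
\end{equation}
We consider open curves whose end points slide along $\R\times\{0\}$. At these points the curve meets the line at a fixed angle $\alpha\in(0,\pi)$, and the flux $\partial_s\kappa$ vanishes.

For a right angle and initial curves with H\"older continuous fourth derivatives, local existence is due to Garcke and Novick-Cohen \cite{GN}. Abels and Butz \cite{AB} treated all angles and initial data in $W^s_2$, $s\in(\frac32,2]$, and deduced a blow-up criterion in \cite{AB2}. Their proof regards the no-flux condition as an inhomogeneous boundary condition. It therefore uses the maximal regularity theorem of Meyries and Schnaubelt \cite{MS}, the Lopatinskii--Shapiro condition, and embedding and product estimates in weighted Slobodetskii spaces in time. General parabolic boundary theory also underlies the recent work of Benatti and Pluda \cite{BP} on higher order flows of networks. Giga and Katayama \cite{GK} simplify the treatment of the no-flux condition by means of the divergence structure of \eqref{flow}, but in another setting: they study graphs of nearly constant slope over a half space, using H\"older estimates.

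Our strategy is as follows. In terms of the height function $\rho$, the no-flux condition says that $\rho'''$ equals a quadratic polynomial in $\rho$ and $\rho''$ at each end point. Because of the angle condition $\rho'(0)=0$, the value $\rho''(0)$ can be read off from the difference $\rho(\sigma)-\rho(\sigma/2)$. This gives an expression $Q(\rho)$ whose third derivative has the required boundary values. It contains no derivative of $\rho$, so it is as regular as $\rho$ in both space and time. The function $\rho-Q(\rho)$ then has vanishing first and third derivatives at the boundary. Moreover, all nonlinear terms satisfy estimates at fixed time which are linear in the highest norm, so the time weight plays no role in them.

We use the setting of \cite{AB}. Let $I=(0,1)$, let primes denote derivatives in $\sigma\in\bar I$, and let $R$ be the counterclockwise rotation by $\frac\pi2$. The reference curve $\Phi^*\in C^5(\bar I;\R^2)$ has constant speed $\ell>0$, unit tangent $\tau$, normal $n=R\tau$, and curvature $\kappa_\Lambda$. Its end points lie on $\R\times\{0\}$, and
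\begin{equation}\label{ref}
\tau(0)=(\cos\alpha,\sin\alpha),\quad \tau(1)=(\cos\alpha,-\sin\alpha),\quad \kappa_\Lambda(0)=\kappa_\Lambda(1)=0 .
\end{equation}
Let $\eta$ be smooth and nondecreasing, with values $-1$, $0$, $1$ on $[0,\frac16]$, $[\frac13,\frac23]$, $[\frac56,1]$, respectively. Put
\[
\xi=n+\cot\alpha\,\eta\,\tau,\qquad \Psi(\sigma,q)=\Phi^*(\sigma)+q\,\xi(\sigma).
\]
A height function $\rho$ describes the curve $\Phi=\Phi^*+\rho\xi$, and we write
\begin{align*}
J(\rho)&=|\Phi'|, & \kappa(\rho)&=J(\rho)^{-3}\langle\Phi'',R\Phi'\rangle,\\
\Delta(\rho)&=\big(J(\rho)^{-1}\partial_\sigma\big)^2, & D(\rho)&=\langle\Psi_q,R\Psi_\sigma\rangle(\sigma,\rho)=\langle\xi,R\Phi'\rangle .
\end{align*}
The problem for the height function is
\begin{equation}\label{prob}
\begin{aligned}
\partial_t\rho&=-\frac{J(\rho)}{D(\rho)}\,\Delta(\rho)\kappa(\rho) &&\text{in }(0,T)\times I,\\
\rho'&=0,\quad \kappa(\rho)'=0 &&\text{on }(0,T)\times\partial I,\\
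\rho|_{t=0}&=\rho_0 .
\end{aligned}
\end{equation}
Fix $\mu\in(\frac78,1]$. For a Banach space $Y$, the space $L_{2,\mu}(0,T;Y)$ has the norm $\|t^{1-\mu}u\|_{L_2(0,T;Y)}$, and $W^1_{2,\mu}$ consists of the functions with $u,\partial_tu\in L_{2,\mu}$. Set
\[
X=W_2^{4\mu-2}(I),\qquad \E_T=W^1_{2,\mu}(0,T;L_2(I))\cap L_{2,\mu}(0,T;W^4_2(I)).
\]
For functions in $\E_T$, the differential equation and the boundary conditions are understood almost everywhere. We prove the following.

\begin{thm}[Local Well-Posedness]\label{main}
For all $R_1,d,\varepsilon>0$ there is a time $T_*=T_*(\mu,\alpha,\Phi^*,\eta,R_1,d,\varepsilon)>0$ with the following property. If $\rho_0\in X$ satisfies
\begin{equation}\label{data}
\|\rho_0\|_X\le R_1,\qquad D(\rho_0)\ge d\ \text{ on }\bar I,\qquad \rho_0'=0\ \text{ on }\partial I,
\end{equation}
and $0<T\le T_*$, then \eqref{prob} has exactly one solution $\rho\in\E_T$. It belongs to $C([0,T];X)$, and for all $t\in[0,T]$
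\[
\|\rho(t)-\rho_0\|_{C^1(\bar I)}\le\varepsilon,\qquad D(\rho(t))\ge d/2 .
\]
\end{thm}

This contains Theorem 1.1 of \cite{AB}, which is formulated with the constants
\[
K_0=\frac{1}{2\|\kappa_\Lambda\|_\infty\big(1+\cot^2\alpha+\hat C|\cot\alpha|\,\|\eta'\|_\infty\big)},\qquad K_1=\frac{\ell}{12|\cot\alpha|}\in(0,\infty].
\]
Here $\hat C=(\sqrt2\sin\alpha)^{-1}$. The reciprocal of this number is printed in \cite{AB}; Remark \ref{misprint} explains why that is a misprint.

\begin{cor}[Abels--Butz]\label{cor}
Let $T_0,R_1>0$. There is a time $T\in(0,T_0]$, depending only on $\mu,\alpha,\Phi^*,\eta,R_1,T_0$, such that for every $\rho_0\in X$ with
\[
\|\rho_0\|_X\le R_1,\quad \|\rho_0\|_\infty<\tfrac13K_0,\quad \|\rho_0'\|_\infty<\tfrac13K_1,\quad \rho_0'=0\text{ on }\partial I,
\]
problem \eqref{prob} has a unique solution $\rho\in\E_T$. It satisfies $\|\rho(t)\|_\infty<\frac23K_0$ and $\|\rho'(t)\|_\infty<\frac23K_1$ for all $t\in[0,T]$.
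\end{cor}

In \cite{AB} the time also depends on a bound $R_2$ for the linear solution operator. Here such a bound is part of the proof.

Besides the coordinates and the spaces, we keep from \cite{AB} the usual scheme of freezing the leading coefficient, applying Banach's theorem, and restarting the flow to prove uniqueness. Passing to time weights through Hardy's inequality is an idea of Pr\"uss and Simonett \cite{PS}. Product estimates that are linear in the highest norm go back to Moser \cite{Mo}, and Gagliardo--Nirenberg inequalities are a standard tool for curve flows, see Dziuk, Kuwert, and Sch\"atzle \cite{DKS}. Subtracting an extension of boundary data is classical. What we have not seen elsewhere is the explicit nonlinear extension $Q$. No result of \cite{AB} or \cite{MS} is used.

Section \ref{pre} lists the classical facts we need and derives two estimates. In Section \ref{red} we construct $Q$. Section \ref{lin} solves the linear problem, and Section \ref{con} completes the proof.

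\section{Preliminaries and Basic Tools}\label{pre}

Throughout, $0<T\le1$ and $\gamma=\mu-\frac78\in(0,\frac18]$. We abbreviate $H^k=W^k_2(I)$, $\|\cdot\|_p=\|\cdot\|_{L_p(I)}$, and $\LL_T=L_{2,\mu}(0,T;L_2(I))$, and we use the norms
\[
\|u\|_{\E_T}=\|\partial_tu\|_{\LL_T}+\|u\|_{L_{2,\mu}(0,T;H^4)},\qquad |u|_T=\sup_{0\le t\le T}\|u(t)\|_{C^1},
\]
where $\|u\|_{C^1}=\|u\|_\infty+\|u'\|_\infty$. Constants never depend on $T$.

\subsection{Classical Facts}

\emph{Interpolation.} The norm of $H^k$ is equivalent to $\|u\|_2+\|u^{(k)}\|_2$. For $p\in H^3$, the Gagliardo--Nirenberg inequalities \cite{Ni} give
\begin{equation}\label{GN}
\|p'\|_6\le C\|p\|_\infty^{2/3}\|p\|_{H^3}^{1/3},\qquad \|p''\|_3\le C\|p\|_\infty^{1/3}\|p\|_{H^3}^{2/3}.
\end{equation}
By Leibniz' rule and the inequalities of H\"older and Young, they imply
\begin{equation}\label{moser}
\|pq\|_{H^3}\le C\big(\|p\|_\infty\|q\|_{H^3}+\|p\|_{H^3}\|q\|_\infty\big).
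\end{equation}

\emph{Traces in time.} We have $X=(L_2(I),H^4)_{\mu-1/2,2}$, see \cite[4.3.1]{Tr}. The trace method of real interpolation (\cite[1.8.2]{Tr}, \cite[Section 3]{PS}) and Sobolev's embedding yield
\begin{equation}\label{trace}
\E_T\hookrightarrow C([0,T];X),\qquad X\hookrightarrow C^{1,4\gamma}(\bar I).
\end{equation}
The norm of the first embedding will be used only for $T=1$.

\emph{Hardy's inequality} \cite[Theorem 330]{HLP}. Since $\mu>\frac12$,
\begin{equation}\label{hardy}
\Big\|t^{-\mu}\int_0^t|\varphi(r)|\dd r\Big\|_{L_2(0,T)}\le\frac{2}{2\mu-1}\,\|t^{1-\mu}\varphi\|_{L_2(0,T)} .
\end{equation}

\emph{Cosine series.} Let $X_N=\{v\in X: v'=0\text{ on }\partial I\}$. Then
\begin{equation}\label{cos}
\sum_{k\ge0}(1+k)^{8\mu-4}c_k^2\le C\|v\|_X^2\qquad\text{for }v=\sum_{k\ge0}c_k\cos(k\pi\sigma)\in X_N .
\end{equation}
Indeed, $v'$ lies in $W_2^r(I)$ with $r=4\mu-3\in(\frac12,1]$ and vanishes on $\partial I$. On such functions, extension by zero is bounded into $W^r_2(\R)$ \cite[Chapter 1, Theorems 11.4 and 11.5]{LM}. Hence so is the odd $2$-periodic extension into the periodic space $W_2^r$, and the sine coefficients of $v'$ are $-k\pi c_k$.

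\subsection{An Embedding with Small Norm}

\begin{lem}\label{small}
If $h\in\E_T$ and $h|_{t=0}=0$, then $|h|_T\le CT^\gamma\|h\|_{\E_T}$.
\end{lem}

\begin{proof}
For $T=1$ we have $\|h(t)\|_2\le\int_0^1\|\partial_th\|_2\dd t\le C\|\partial_th\|_{\LL_1}$. Thus \eqref{trace} gives
\[
|h|_1\le C\big(\|\partial_th\|_{\LL_1}+\|h''''\|_{\LL_1}\big).
\]
For general $T$, apply this to $(t,x)\mapsto h(Tt,\sigma_0+T^{1/4}x)$, where $0\le\sigma_0\le 1-T^{1/4}$. A change of variables shows that
\[
|h|+T^{1/4}|h'|\le CT^{\mu-5/8}\|h\|_{\E_T}\qquad\text{on }[0,T]\times[\sigma_0,\sigma_0+T^{1/4}].
\]
These rectangles cover $[0,T]\times\bar I$.
\end{proof}

\subsection{A Product Estimate}

\begin{lem}\label{prod}
If $w,z\in H^4$ vanish at $\sigma=0$, then $wz/\sigma\in H^4$. If $w,z\in\E_T$ vanish at $\sigma=0$, then $wz/\sigma\in\E_T$ and
\[
\|wz/\sigma\|_{\E_T}\le C\big(|w|_T\|z\|_{\E_T}+\|w\|_{\E_T}|z|_T\big).
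\]
\end{lem}

\begin{proof}
Put $\bar w(\sigma)=w(\sigma)/\sigma=\int_0^1w'(r\sigma)\dd r$, and define $\bar z$ likewise. Then $\|\bar w\|_\infty\le\|w'\|_\infty$. Differentiating under the integral and using $\|g(r\,\cdot)\|_2\le r^{-1/2}\|g\|_2$, we also get $\|\bar w\|_{H^3}\le2\|w\|_{H^4}$. Now
\[
\frac{wz}\sigma=\bar wz,\qquad \Big(\frac{wz}\sigma\Big)'=w'\bar z+\bar wz'-\bar w\bar z,\qquad \partial_t\frac{wz}\sigma=\bar z\,\partial_tw+\bar w\,\partial_tz .
\]
Together with \eqref{moser}, these identities give, at almost every time,
\begin{align*}
\|wz/\sigma\|_{H^4}&\le C\big(\|w\|_{C^1}\|z\|_{H^4}+\|w\|_{H^4}\|z\|_{C^1}\big),\\
\|\partial_t(wz/\sigma)\|_2&\le\|w\|_{C^1}\|\partial_tz\|_2+\|\partial_tw\|_2\|z\|_{C^1}.
\end{align*}
It remains to take the norm in $L_{2,\mu}(0,T)$.
\end{proof}

\section{Reduction to Homogeneous Boundary Conditions}\label{red}

The Frenet equations give $\xi'=\ell\kappa_\Lambda R\xi+\cot\alpha\,\eta'\tau$. Therefore
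\begin{equation}\label{D}
D(u)=\ell+mu,\qquad m=\langle\xi,R\xi'\rangle=\cot\alpha\,\eta'-\ell\kappa_\Lambda|\xi|^2 .
\end{equation}
Since $|\xi|^2\le1+\cot^2\alpha$, we also have $J(u)\ge D(u)\sin\alpha$.

\begin{lem}[Structure of the Equations]\label{struct}
Let $u\in H^4$ and $D(u)>0$ on $\bar I$.
\begin{enumerate}
\item We have
\[
-\frac{J(u)}{D(u)}\Delta(u)\kappa(u)=-\frac{u''''}{J(u)^4}+f(u),\quad f(u)=\sum_{i+2j\le3}c_{ij}(\sigma,u,u')(u'')^i(u''')^j .
\]
The functions $c_{ij}(\sigma,q,p)$, $i,j\ge0$, and their derivatives in $(q,p)$ are continuous on $\{(\sigma,q,p)\in\bar I\times\R^2:\ell+m(\sigma)q>0\}$.
\item There are symmetric bilinear forms $b_0,b_1$ on $\R^3$ such that, at an end point $j\in\{0,1\}$ with $u'(j)=0$,
\[
\kappa(u)'=0\quad\Longleftrightarrow\quad u'''=b_j(Zu,Zu),\qquad\text{where } Zu=(1,u,u'').
\]
\end{enumerate}
The $c_{ij}$ and $b_j$ depend only on $\alpha$, $\Phi^*$, and $\eta$.
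\end{lem}

\begin{proof}
With $\Phi=\Phi^*+u\xi$ we have
\begin{equation}\label{kprime}
\kappa'=J^{-3}\langle\Phi''',R\Phi'\rangle-3J^{-5}\langle\Phi'',R\Phi'\rangle\langle\Phi'',\Phi'\rangle .
\end{equation}
One more differentiation gives
\[
\Delta\kappa=J^{-5}\langle\Phi'''',R\Phi'\rangle+B_2(\Phi')[\Phi'',\Phi''']+B_3(\Phi')[\Phi'',\Phi'',\Phi''],
\]
with multilinear forms $B_2,B_3$ depending smoothly on $\Phi'\ne0$. As $\xi\in C^4$, for $k\le4$ the vector $\Phi^{(k)}-u^{(k)}\xi$ is affine in $u,\dots,u^{(k-1)}$ with continuous coefficients. Inserting this and using $\langle\xi,R\Phi'\rangle=D(u)$ proves the first assertion.

At an end point, $\kappa_\Lambda=\eta'=0$ and hence $(\Phi^*)''=\xi'=0$. If also $u'=0$ there, then
\[
\Phi'=\ell\tau,\qquad \Phi''=u\xi''+u''\xi,\qquad \Phi'''=(\Phi^*)'''+u\xi'''+u'''\xi .
\]
Since $\langle\xi,n\rangle=1$, formula \eqref{kprime} becomes
\[
\ell^2\kappa'=u'''+\langle(\Phi^*)'''+u\xi''',n\rangle-\frac3\ell\langle u\xi''+u''\xi,n\rangle\langle u\xi''+u''\xi,\tau\rangle .
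\]
Thus $u'''-\ell^2\kappa'$ is a polynomial of degree at most two in $(u,u'')$, that is, a quadratic form in $Zu$.
\end{proof}

We now extend these boundary values to $I$. Fix a smooth function $\chi$ which equals $1$ near $0$ and vanishes on $[1,\infty)$. For $0<\delta\le\frac12$ put $\chi_\delta(\sigma)=\chi(\sigma/\delta)$. For $u\in C^1(\bar I)$ define
\begin{equation}\label{W}
Wu=\Big(\sigma^2,\ \sigma^2u(\sigma),\ \tfrac83\big(u(\sigma)-u(\sigma/2)\big)\Big),\qquad Q_j(u)=\frac{\chi_\delta}{6\sigma}\,b_j(Wu,Wu),
\end{equation}
and, with $\tilde u(\sigma)=u(1-\sigma)$,
\[
Q(u)(\sigma)=Q_0(u)(\sigma)-Q_1(\tilde u)(1-\sigma).
\]
On functions of $(t,\sigma)$, the map $Q$ acts at each time separately.

\begin{lem}[Extension of the Boundary Values]\label{lift}
If $u\in H^4$ and $u'=0$ on $\partial I$, then $Q(u)\in H^4$ and
\begin{equation}\label{Qbc}
Q(u)'=0,\qquad Q(u)'''=b_j(Zu,Zu)\qquad\text{at }\sigma=j\in\{0,1\}.
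\end{equation}
Moreover, $Q$ maps $\E_T$ into itself, and
\begin{equation}\label{Qbound}
\|Q(u)\|_{\E_T}\le C_\delta(1+|u|_T)(1+\|u\|_{\E_T}).
\end{equation}
\end{lem}

\begin{proof}
The map $W$ is affine, and its linear part is bounded in the norms of $L_2(I)$, $H^4$, and $C^1$. Also, $Wu$ vanishes at $\sigma=0$. Lemma \ref{prod}, applied to the components of $\chi_\delta Wu$ and $Wu$, gives the asserted regularity and \eqref{Qbound}.

Let $u\in H^4\subset C^3(\bar I)$ and $u'(0)=0$. Then $u(\sigma)-u(\sigma/2)=\frac38u''(0)\sigma^2+O(\sigma^3)$. Hence $Wu=\sigma^2Zu(0)+O(\sigma^3)$ and
\[
Q_j(u)=\frac{\sigma^3}{6}\,b_j\big(Zu(0),Zu(0)\big)+O(\sigma^4).
\]
Since $Q_j(u)\in C^3(\bar I)$, this determines its derivatives at $0$ up to order three. Near $1$ it vanishes. Finally, $Z\tilde u(0)=Zu(1)$, and reflection changes the sign of third derivatives. This proves \eqref{Qbc}.
\end{proof}

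From now on $\rho_0$ satisfies \eqref{data}. Constants $C$ depend only on $\mu$, $\alpha$, $\Phi^*$, $\eta$, $R_1$, and $d$, while constants $C_\delta$ may also depend on $\delta$. We require $\delta\|m\|_\infty\le d/2$ and set
\[
\mathcal U_T=\big\{u\in\E_T:\ u|_{t=0}=\rho_0,\ \ u'=0\text{ on }\partial I,\ \ |u-\rho_0|_T\le\delta\big\}.
\]
By \eqref{trace} and \eqref{D}, both $u=\rho_0$ and every $u\in\mathcal U_T$ satisfy
\begin{equation}\label{nondeg}
|u|_T\le C,\qquad D(u)\ge d/2,\qquad C^{-1}\le J(u)\le C .
\end{equation}
Put
\[
a=J(\rho_0)^{-4},\qquad \mathcal P=\partial_t+a\,\partial_\sigma^4,\qquad F(u)=\big(a-J(u)^{-4}\big)u''''+f(u).
\]
By Lemmas \ref{struct} and \ref{lift}, a function $u\in\mathcal U_T$ solves \eqref{prob} if and only if $v=u-Q(u)$ satisfies
\begin{equation}\label{reduced}
\mathcal Pv=F(u)-\mathcal PQ(u),\qquad v'=v'''=0\text{ on }\partial I,\qquad v|_{t=0}=\rho_0-Q(\rho_0).
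\end{equation}

\section{The Linear Problem}\label{lin}

We first extend the initial value.

\begin{lem}\label{ext}
For $v_0\in X_N$ there is a function $Ev_0\in\E_1$ with initial value $v_0$ and $(Ev_0)'=(Ev_0)'''=0$ on $\partial I$, such that
\[
\|Ev_0\|_{\E_1}\le C\|v_0\|_X,\qquad |Ev_0-v_0|_T\le CT^\gamma\|v_0\|_X .
\]
\end{lem}

\begin{proof}
With $c_k$ as in \eqref{cos}, put $Ev_0=\sum_kc_ke^{-(k\pi)^4t}\cos(k\pi\sigma)$. This function is smooth for $t>0$ and has the stated boundary and initial values. For $\lambda=(k\pi)^4>0$,
\[
\int_0^\infty t^{2-2\mu}\lambda^2e^{-2\lambda t}\dd t=C\lambda^{2\mu-1}=C(k\pi)^{8\mu-4}.
\]
So the first estimate follows from Parseval's identity and \eqref{cos}. By \eqref{cos} and the Cauchy--Schwarz inequality,
\begin{align*}
|Ev_0-v_0|_T&\le C\sum_{k\ge1}k|c_k|\min\{1,k^4T\}\\
&\le C\|v_0\|_X\Big(\sum_{k\ge1}k^{-1-8\gamma}\min\{1,k^8T^2\}\Big)^{1/2}.
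\end{align*}
Splitting the last sum at $k=T^{-1/4}$ bounds it by $CT^{2\gamma}$.
\end{proof}

\begin{thm}[Solution of the Linear Problem]\label{linear}
For $g\in\LL_T$ and $v_0\in X_N$, the problem
\[
\mathcal Pv=g,\qquad v'=v'''=0\text{ on }\partial I,\qquad v|_{t=0}=v_0
\]
has a unique solution $v=S(g,v_0)\in\E_T$, and $\|v\|_{\E_T}\le C(\|g\|_{\LL_T}+\|v_0\|_X)$.
\end{thm}

\begin{proof}
After subtracting $Ev_0$ we may assume $v_0=0$. Let $H=L_2(I;a^{-1}\mathrm d\sigma)$. Its norm is equivalent to $\|\cdot\|_2$ by \eqref{nondeg}. The symmetric form $\int_Iv''w''\dd\sigma$ on $\{v\in H^2:v'=0\text{ on }\partial I\}$ is densely defined, closed, and nonnegative in $H$, and its domain is compactly embedded in $H$. Integration by parts identifies the associated self-adjoint operator as $a\partial_\sigma^4$ with domain $\{v\in H^4:v'=v'''=0\text{ on }\partial I\}$. Hence $H$ has an orthonormal basis of eigenfunctions $e_k$ of this operator, with eigenvalues $\lambda_k\ge0$.

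Write $g=\sum\varphi_k(t)e_k$. The coefficients of any solution $v=\sum y_k(t)e_k$ satisfy
\[
\dot y_k+\lambda_ky_k=\varphi_k,\qquad y_k(0)=0,
\]
where $\varphi_k\in L_{2,\mu}(0,T)\subset L_1(0,T)$. This proves uniqueness.

For existence, define $y_k$ by these equations. We drop the index and write $\|\cdot\|$ for the norm of $L_2(0,T)$. Since $|y(t)|\le\int_0^t|\varphi|$, Hardy's inequality \eqref{hardy} gives
\[
\|t^{1-\mu}y\|\le\|t^{-\mu}y\|\le C\|t^{1-\mu}\varphi\|.
\]
Multiply the equation by $t^{2-2\mu}\lambda y$, integrate by parts, and discard the nonnegative term at $t=T$. The result is
\begin{align*}
\|t^{1-\mu}\lambda y\|^2&\le\int_0^Tt^{2-2\mu}\lambda y\varphi\dd t+(1-\mu)\int_0^Tt^{1-2\mu}\lambda y^2\dd t\\
&\le\|t^{1-\mu}\lambda y\|\big(\|t^{1-\mu}\varphi\|+\|t^{-\mu}y\|\big).
\end{align*}
Thus $y$, $\lambda y$, and $\dot y=\varphi-\lambda y$ are bounded in $L_{2,\mu}(0,T)$ by $C\|t^{1-\mu}\varphi\|$, uniformly in $\lambda$. We square and sum over $k$. Since $\|w\|_{H^4}\le C(\|w\|_H+\|aw''''\|_H)$, the series $\sum y_ke_k$ converges in $\E_T$ to a solution with the stated bound.
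\end{proof}

\section{The Contraction Argument}\label{con}

One inequality covers all nonlinear terms.

\begin{lem}\label{lip}
Let $u,v\in\mathcal U_T$ and $h=u-v$. Then $\|F(u)\|_{\LL_T}\le C(1+\|u\|_{\E_T})$ and
\begin{multline*}
\|F(u)-F(v)\|_{\LL_T}+\|Q(u)-Q(v)\|_{\E_T}\\
\le C\delta^{4\gamma}\|h\|_{\E_T}+C_\delta\big(1+\|u\|_{\E_T}+\|v\|_{\E_T}\big)|h|_T .
\end{multline*}
\end{lem}

\begin{proof}
We estimate $F$ at a fixed time. Put
\[
M=1+|u''|+|v''|+|u'''|^{1/2}+|v'''|^{1/2},\qquad N=1+\|u\|_{H^4}+\|v\|_{H^4}.
\]
By \eqref{nondeg} and \eqref{GN}, applied to $u'$ and $v'$, we have $\|M\|_6\le CN^{1/3}$. By \eqref{nondeg}, the coefficients $J^{-4}$ and $c_{ij}$ are evaluated only on a compact set
\[
\{(\sigma,q,p):\ |q|+|p|\le C,\ \ \ell+m(\sigma)q\ge d/2\},
\]
which is convex in $(q,p)$. There they are bounded and uniformly Lipschitz in $(q,p)$. Hence $|F(u)|\le C(|u''''|+M^3)$, which gives $\|F(u)\|_2\le CN$. Taking $v=u$ proves the first assertion.

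Next,
\[
F(u)-F(v)=\big(a-J(u)^{-4}\big)h''''+\big(J(v)^{-4}-J(u)^{-4}\big)v''''+f(u)-f(v).
\]
Since $|a-J(u)^{-4}|\le C\delta$, the form of $f$ in Lemma \ref{struct} implies
\[
|F(u)-F(v)|\le C\Big(\delta|h''''|+(|v''''|+M^3)\|h\|_{C^1}+M^2|h''|+M|h'''|\Big).
\]
H\"older's inequality and \eqref{GN}, applied to $h'$, give
\begin{align*}
\|M^2h''\|_2&\le\|M\|_6^2\|h''\|_6\le C\big(N\|h\|_{C^1}\big)^{2/3}\|h\|_{H^4}^{1/3},\\
\|Mh'''\|_2&\le\|M\|_6\|h'''\|_3\le C\big(N\|h\|_{C^1}\big)^{1/3}\|h\|_{H^4}^{2/3}.
\end{align*}
By Young's inequality,
\[
\|F(u)-F(v)\|_2\le C\delta\|h\|_{H^4}+C_\delta N\|h\|_{C^1}.
\]
Taking the norm in $L_{2,\mu}(0,T)$ and using $\delta\le\delta^{4\gamma}$ proves the estimate for $F$.

We turn to $Q$. As $b_0$ is symmetric,
\[
Q_0(u)-Q_0(v)=\frac{b_0(w,z)}{6\sigma},\qquad w=\chi_\delta(Wu+Wv),\quad z=Wu-Wv .
\]
From \eqref{W} we read off
\[
\|z\|_{\E_T}\le C\|h\|_{\E_T},\qquad |z|_T\le C|h|_T,\qquad \|w\|_{\E_T}\le C_\delta(1+\|u\|_{\E_T}+\|v\|_{\E_T}).
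\]
On $[0,\delta]$ we have $|u'|\le\delta+|\rho_0'|\le C\delta^{4\gamma}$, by \eqref{trace} and $\rho_0'(0)=0$. Consequently $|(Wu)'|\le C\delta^{4\gamma}$ and $|Wu|\le C\delta^{1+4\gamma}$ on $[0,\delta]$, and the same holds for $v$. Since $|\chi_\delta'|\le C/\delta$, it follows that $|w|_T\le C\delta^{4\gamma}$. Lemma \ref{prod} now gives the required estimate for $Q_0$. The same argument applies to $Q_1(\tilde u)-Q_1(\tilde v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\rho_*=E\rho_0$. Lemmas \ref{ext} and \ref{lift} show that $\|Q(\rho_*)\|_{\E_1}\le C_\delta$ and $Q(\rho_*)'=0$ on $\partial I$. Evaluating at $t=0$ by \eqref{trace}, we obtain
\begin{equation}\label{Q0}
Q(\rho_0)\in X_N,\qquad \|Q(\rho_0)\|_X\le C_\delta .
\end{equation}
We may therefore define $\mathcal K\colon\mathcal U_T\to\E_T$ by
\[
\mathcal K(u)=Q(u)+S\big(F(u)-\mathcal PQ(u),\ \rho_0-Q(\rho_0)\big).
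\]
Then $\mathcal K(u)|_{t=0}=\rho_0$ and $\mathcal K(u)'=0$ on $\partial I$. By \eqref{reduced} and Theorem \ref{linear}, the fixed points of $\mathcal K$ are exactly the solutions of \eqref{prob} in $\mathcal U_T$. Theorem \ref{linear} and Lemmas \ref{lip} and \ref{small} give, for $u,v\in\mathcal U_T$,
\begin{equation}\label{contr}
\|\mathcal K(u)-\mathcal K(v)\|_{\E_T}\le\Big(C_1\delta^{4\gamma}+C_\delta T^\gamma\big(1+\|u\|_{\E_T}+\|v\|_{\E_T}\big)\Big)\|u-v\|_{\E_T},
\end{equation}
with $C_1$ independent of $\delta$. We fix $\delta\le\min\{\frac12,\varepsilon\}$ such that $\delta\|m\|_\infty\le d/2$ and $C_1\delta^{4\gamma}\le\frac14$.

\emph{Existence.} By Lemma \ref{ext}, $\rho_*\in\mathcal U_T$ for small $T$. Theorem \ref{linear}, the first bound in Lemma \ref{lip}, \eqref{Qbound}, and \eqref{Q0} then provide a number $K>0$, independent of $T$ and of the particular $\rho_0$, with $\|\mathcal K(\rho_*)-\rho_*\|_{\E_T}\le K/2$. The set
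\[
\mathcal B_T=\big\{u\in\E_T:\ u|_{t=0}=\rho_0,\ \ u'=0\text{ on }\partial I,\ \ \|u-\rho_*\|_{\E_T}\le K\big\}
\]
is closed in $\E_T$ and contains $\rho_*$. By Lemmas \ref{small} and \ref{ext}, its elements satisfy
\[
\|u\|_{\E_T}\le K+C,\qquad |u-\rho_0|_T\le CT^\gamma(K+1).
\]
So there is a $T_*$, depending only on the quantities listed in the theorem, such that for $T\le T_*$ we have $\mathcal B_T\subset\mathcal U_T$ and the factor in \eqref{contr} is at most $\frac12$ on $\mathcal B_T$. For $u\in\mathcal B_T$ it follows that
\[
\|\mathcal K(u)-\rho_*\|_{\E_T}\le\tfrac12\|u-\rho_*\|_{\E_T}+\tfrac12K\le K .
\]
Thus $\mathcal K$ is a contraction of $\mathcal B_T$ into itself. Its fixed point $\rho$ solves \eqref{prob}. The stated bounds hold because $\rho\in\mathcal U_T$, and continuity in $X$ follows from \eqref{trace}.

\emph{Uniqueness.} Let $\hat\rho\in\E_T$ be any solution, and let $t_0$ be the largest time such that $\rho=\hat\rho$ on $[0,t_0]$. Suppose that $t_0<T$. The function $\rho(t_0)$ satisfies \eqref{data} with $d/2$ in place of $d$ and with some other $R_1$. Let $\delta$, $\mathcal U$, and $\mathcal K$ now refer to this initial value. Since $t^{1-\mu}\le(t_0+t)^{1-\mu}$, the functions $u=\rho(t_0+\cdot)$ and $v=\hat\rho(t_0+\cdot)$ belong to $\E_{T-t_0}$. By \eqref{trace} they lie in $\mathcal U_{T'}$ for all small $T'>0$, so both are fixed points of $\mathcal K$. Their norms in $\E_{T'}$ stay bounded as $T'\to0$. Hence \eqref{contr} forces $u=v$ on $[0,T']$ for small $T'$, which contradicts the choice of $t_0$.
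\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \eqref{ref}, $2\sin\alpha=|\tau(1)-\tau(0)|\le\ell\|\kappa_\Lambda\|_\infty$. In particular $1\le\hat C\ell\|\kappa_\Lambda\|_\infty$, and \eqref{D} yields
\[
|m|\le\ell\|\kappa_\Lambda\|_\infty\big(1+\cot^2\alpha+\hat C|\cot\alpha|\,\|\eta'\|_\infty\big)=\frac{\ell}{2K_0}.
\]
Hence $\|\rho_0\|_\infty<K_0/3$ implies $D(\rho_0)\ge\frac56\ell$. Apply Theorem \ref{main} with $d=\frac56\ell$, $\varepsilon=\frac13\min\{K_0,K_1\}$, and $T=\min\{T_*,T_0\}$.
\end{proof}

\begin{rem}\label{misprint}
Lemma 3.2 of \cite{AB} prints $\hat C=\sqrt2\sin\alpha$. However, the lower bound for $D$ in Remark 3.6 there uses $1/\ell\le\hat C\|\kappa_\Lambda\|_\infty$, which Lemma 2.14 there provides for $\hat C=(\sqrt2\sin\alpha)^{-1}$. With the printed value, the denominator in \eqref{prob} can vanish initially. For example, take $\alpha=\frac1{10}$, $\ell=1$, $\|\kappa_\Lambda\|_\infty\le\frac3{10}$, and $\rho_0\equiv-K_0/4$. Then $D(\rho_0)=1$ on $\partial I$, whereas by \eqref{D}
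\[
\min D(\rho_0)\to1-\big(8\sqrt2\,\|\kappa_\Lambda\|_\infty\sin\alpha\big)^{-1}<0\qquad\text{as }\|\eta'\|_\infty\to\infty .
\]
Theorem \ref{main} does not involve $\hat C$. It applies to every $\rho_0\in X_N$ for which the denominator $D(\rho_0)$ has no zero.
\end{rem}

\end{document}
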